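\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Def}{\mathcal D}
\DeclareMathOperator{\diver}{div}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }
\title[Torque and rigidity of free boundary minimal $Y$-surfaces]
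{Rigidity of free boundary minimal $Y$-surfaces whose junction has total curvature at most $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 49Q05, 53C24}
\keywords{Free boundary minimal surfaces, $Y$-singularities, rigidity, torque, total curvature}
\begin{document}
\begin{abstract}
We consider free boundary minimal surfaces in the unit ball $\B^n$,
$n\geq3$, made of three disks that meet at $120^\circ$ along an arc.
We prove that such a surface is the flat $Y$-cone whenever the arc has
total curvature at most $\pi$. Nothing further is required of the faces:
their areas, their conformal parametrizations and their twisting about
the arc are arbitrary. More generally, a nonflat surface must have a
face with a narrow neck, in a precise sense. The same proof applies to
tetrahedral surfaces and to any number of sheets with any tensions.
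It uses no holomorphic differential. Instead it compares a potential
for the torque with $(1-|x|^2)/2$. For smooth surfaces, this comparison
extends the disk theorems of Nitsche and Fraser--Schoen to
torque-free surfaces of every topological type, and to rotationally
symmetric balls of variable curvature. We do not know whether the
hypothesis on the junction can be removed.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Nitsche~\cite{nitsche1985}, the equatorial disks are the
only minimal disks in $\B^3$ that meet the sphere orthogonally.
Souam~\cite{souam1997} treated three-dimensional space forms, and Fraser
and Schoen~\cite{fraser2015} removed the restriction on the codimension.
All three proofs show that a holomorphic differential vanishes.

Matinpour~\cite{matinpourY} studied the corresponding problem for soap
films with a triple junction. Three minimal disks $X_j:S_j\to\overline{\B^n}$
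share an arc $\Gamma$, along which their outward unit conormals satisfy
\begin{equation}\label{eq:intro-balance}
 \tau_1+\tau_2+\tau_3=0,
\end{equation}
and the rest of each boundary is a free boundary on the sphere. We call
these \emph{disk-type $Y$-surfaces}; see Definition~\ref{def:YT}. The
flat $Y$-cone, formed by three half-disks with a common diameter, is
the only known example, and \cite[Question~10.2]{matinpourY} asks
whether there is another.

The obstacle is that the three faces induce three different conformal
parameters on $\Gamma$, so their Hopf differentials cannot be added.
In \cite{matinpourY} rigidity is proved when these parameters agree,
when certain components of the second fundamental forms change sign
only a few times along $\Gamma$, and when the Morse index is $n-1$.
Tetrahedral surfaces are studied in \cite{matinpourT}. Earlier rigidity
theorems for disks with corners and for singular soap films are due to
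Choe~\cite{choe2002} and to Bernstein and Maggi~\cite{bernstein2021}.

\subsection{Junction rigidity}
The hypothesis of our main theorem involves only the space curve
$\Gamma$. Let $t$ be its unit tangent and $s$ its arclength.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $\Sigma\subset\overline{\B^n}$ be a disk-type
$Y$-surface. If
\[
 \int_\Gamma\Bigl|\frac{dt}{ds}\Bigr|\,ds\leq\pi,
\]
then $\Sigma$ is the flat $Y$-cone, up to an orthogonal transformation.
\end{theorem}

The faces may have any area and may intersect themselves and each
other. The statement has the form of Nitsche's uniqueness theorem for
contours of total curvature at most $4\pi$~\cite{nitsche1973}, but the
proofs are unrelated.

Theorem~\ref{thm:main} follows from a criterion that does not involve
curvature. Write $d_j$ for the intrinsic distance on the face $S_j$,
and $h_+=\max\{h,0\}$.

\begin{theorem}\label{thm:neck}
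Let $\Sigma\subset\overline{\B^n}$ be a disk-type $Y$-surface. Suppose
that for each face, and for each subarc $\Gamma'\subset\Gamma$ with
endpoints $p$ and $p'$,
\begin{equation}\label{eq:intro-neck}
 \int_{\Gamma'}\ip{X}{\tau_j}_+\,ds\leq d_j(p,p').
\end{equation}
Then $\Sigma$ is the flat $Y$-cone.
\end{theorem}

The left side of \eqref{eq:intro-neck} is at most
$\int_{\Gamma'}|X\wedge t|\,ds$, which is twice the area of the cone
over $\Gamma'$ with vertex at the origin. Thus the condition fails only
if some subarc sweeps out a large area while its endpoints are close
together in a face. We describe this by saying that the face has a
\emph{neck}.

\begin{corollary}\label{cor:criteria}
A disk-type $Y$-surface is the flat $Y$-cone if any one of the following
conditions holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For each subarc of $\Gamma$, the cone over it has area at most
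half the length of its chord.
\item There is a unit vector $e$ with $\ip{e}{t}\geq|X\wedge t|$ along $\Gamma$.
\item The curvature of $\Gamma$ is at most $1$ everywhere.
\end{enumerate}
\end{corollary}

Here $|X\wedge t|$ is the distance from the origin to the tangent line.
Condition (ii) holds on a fixed $C^1$ neighborhood of the diameters,
independent of $n$ and of the area of $\Sigma$. It allows arbitrarily
large total curvature.

\subsection{Other junctions}
The central estimate concerns one face at a time, so neither the number
of faces nor the angle $120^\circ$ matters.
Definition~\ref{def:junction} introduces \emph{junction surfaces}, in
which any number of disks with any positive tensions are joined along
arcs that reach the sphere.

\begin{theorem}\label{thm:general}
If no face of a junction surface in $\overline{\B^n}$ has a neck, then
every face lies in a two-plane through the origin. A face has no neck
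if the junction part of its boundary is radial at both ends and has
total curvature at most $\pi$, corners included.
\end{theorem}

\begin{corollary}\label{cor:T}
Let $\Sigma\subset\overline{\B^n}$ be a disk-type $T$-surface. If the
total curvatures of any two of its four junction arcs have sum at most
$\arccos(-1/3)$, then $\Sigma$ is the flat tetrahedral cone.
\end{corollary}

\subsection{Smooth surfaces}
Without a junction the method needs neither disk topology nor constant
curvature. Let $B$ be a closed ball with a smooth metric
\[
 dr^2+\phi(r)^2g_{\Sph^{n-1}},\qquad 0\leq r\leq R,
\]
and put $W(r)=\int_r^R\phi$. The \emph{torque} across a co-oriented
curve on a surface in $B$ is the flux across it of the rotational
Killing fields. A surface is \emph{torque-free} if this vanishes for
all closed curves and for all arcs with endpoints on the boundary.
Free boundary minimal disks are always torque-free.

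\begin{theorem}\label{thm:smooth}
Suppose that $\phi'>0$ on $[0,R]$ and that
\begin{equation}\label{eq:warp}
 (1-\phi'^2)\,W<\phi^2\phi'\qquad\text{for }0<r<R.
\end{equation}
Then every compact connected immersed free boundary minimal surface in
$B$ that is torque-free is an equatorial disk. In particular, this holds
for every free boundary minimal disk, in any codimension.
\end{theorem}

Condition \eqref{eq:warp} holds when $\phi'\geq1$, and hence for every
rotationally symmetric ball of nonpositive curvature. It also holds for
spherical caps smaller than a hemisphere, and for every $\phi$ once $R$
is small. For disks in space forms the conclusion is that of
\cite{nitsche1985,souam1997,fraser2015}, where larger caps are also
allowed.

\subsection{Scope and organization}
These results fall short of a complete answer to
\cite[Question~10.2]{matinpourY}. They reduce it to surfaces with a
neck, and we neither exclude nor construct such surfaces.

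Our tool is the conservation law $\diver(X\wedge\nabla X)=0$. Its fluxes
are the torques of the balancing formula of Korevaar, Kusner and
Solomon~\cite{kks1989}. Integrating such a law to a potential is a
familiar device from H\'elein's work on sphere-valued harmonic
maps~\cite{helein1990}, and stream coordinates occur in the proof by
Parise and Zhu~\cite{parise2026} that the critical catenoid is the only
embedded free boundary annulus. On the flat $Y$-cone our potentials are
$(1-|x|^2)/2$ times the three constant forms of the paired calibration
of Lawlor and Morgan~\cite{lawlor1994}. To our knowledge, the identity
of Proposition~\ref{prop:identity} and the inequality of
Proposition~\ref{prop:face} are new.

Section~\ref{sec:setting} fixes the setting and identifies the planar
surfaces. Section~\ref{sec:torque} attaches a number to each face and
shows that these numbers, weighted by the tensions, sum to zero.
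Section~\ref{sec:face} shows that the number is positive for a nonplanar
face without a neck. The junction theorems are proved in
Section~\ref{sec:proofs}, and Theorem~\ref{thm:smooth} in
Section~\ref{sec:smooth}. Section~\ref{sec:question} describes what
remains.

\section{Geometric setting and notation}\label{sec:setting}

\subsection{Faces and junctions}
We keep the regularity class of \cite{matinpourY}. Fix $0<\alpha<1$.
All integrals are taken on the abstract faces with the induced metric.

\begin{definition}\label{def:face}
A \emph{face} is a minimal immersion $X:S\to\overline{\B^n}$ of a compact
disk with corners, of class $C^{2,\alpha}$ and rank two up to the
corners, whose boundary consists of two arcs $\sigma$ and $\gamma$ with
common endpoints. The arc $\sigma$ is mapped into $\Sph^{n-1}$, and its
outward unit conormal is $X$. The arc $\gamma$ is a finite union of
regular $C^{2,\alpha}$ arcs, called \emph{edges}.
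\end{definition}

Orient $S$, and let $J$ be the positive rotation through $\pi/2$ in its
tangent planes. Along $\gamma$, let $\tau$ be the outward unit conormal
and $t=J\tau$ the positive unit tangent. Let $d_S$ be the intrinsic
distance on $S$. The face \emph{has no neck} if
\begin{equation}\label{eq:neck}
 \int_{\gamma'}\ip{X}{\tau}_+\,ds\leq d_S(p,p')
\end{equation}
for each subarc $\gamma'\subset\gamma$ with endpoints $p,p'$.

\begin{definition}\label{def:junction}
A \emph{junction surface} consists of finitely many faces $X_j$ with
tensions $w_j>0$, whose edges are divided into groups. The edges in one
group are identified with a single arc, called a \emph{junction}, on
which the maps $X_j$ agree. For each junction we require that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $\sum w_j\tau_j=0$, the sum being taken over the incident edges;
\item one endpoint of the junction is an endpoint of $\sigma_j$ in every
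incident face.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:YT}
A \emph{disk-type $Y$-surface} is a junction surface with three faces,
equal tensions and one junction $\Gamma=\gamma_1=\gamma_2=\gamma_3$, whose
interior lies in $\B^n$. A \emph{disk-type $T$-surface} has equal
tensions, four junctions running inside $\B^n$ from a common point to
the sphere, and one face for each pair of junctions. Each face is
bounded by its two junctions and a spherical arc, and has angle
$\theta_T=\arccos(-1/3)$ at the common point.
\end{definition}

The first class contains that of \cite[Definition~2.1]{matinpourY}. In
both classes three faces meet at $120^\circ$ along each junction, so
their tangent planes there intersect only in the tangent line. At an
endpoint on the sphere, the position vector is conormal to $\sigma_j$
and so belongs to all three planes. Hence, as observed in
\cite[Lemma~2.5]{matinpourY},
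\begin{equation}\label{eq:radial}
 X\wedge t=0\qquad\text{at the endpoints of each }\gamma_j.
\end{equation}

On a face, we write $a=X^\top$ and $u=X^\perp$ for the tangential and
normal parts of the position vector, and set
\[
 W=\tfrac12(1-|X|^2),\qquad \xi=e_1\wedge e_2,
\]
where $(e_1,e_2)$ is a positive orthonormal tangent frame. The space
$\Lambda^2\R^n$ carries its Euclidean inner product, so $|\xi|=1$.
Minimality gives
\begin{equation}\label{eq:W}
 \nabla W=-a,\qquad \diver a=2,\qquad \Delta W=-2.
\end{equation}

\subsection{Planar surfaces}
\begin{lemma}\label{lem:planar}
If $u\equiv0$ on a face, then the face lies in a two-plane through the
origin. If this holds for all faces of a disk-type $Y$-surface or
$T$-surface, then the surface is the flat $Y$-cone or the flat
tetrahedral cone, with each face covered once.
\end{lemma}
\begin{proof}
If $X$ is everywhere tangent, then $\II(Z,X)=(D_ZX)^\perp=0$ for all
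tangent vectors $Z$. Since $\II$ is trace-free, it vanishes wherever
$X\neq0$, and hence everywhere. The face lies in a plane, which contains
the origin because $X$ is tangent to it.

For $Y$-surfaces the second statement is \cite[Lemma~2.7]{matinpourY};
the following argument covers both cases. Each junction lies in two
distinct planes through the origin, hence in a line through the origin,
and it is traversed monotonically. So $\Gamma$ is a diameter in the first
case. In the second case the four lines are distinct, so their common
point is the origin and the junctions are radii. Thus $\gamma_j$
consists of two radii, at which the face has angle $\theta=\pi$ or
$\theta=\theta_T$. The arc $\sigma_j$ runs along a great circle and meets
these radii at right angles. By Gauss--Bonnet its length is $\theta$.
Therefore $X_j$ maps $\partial S_j$ bijectively onto the boundary of a
sector of angle $\theta$. A planar immersion with this property has
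degree one, and so is a bijection onto the sector.
\end{proof}

\section{The torque potential}\label{sec:torque}
\begin{lemma}\label{lem:potential}
On each face there is a unique function $M:S\to\Lambda^2\R^n$ such that
\begin{equation}\label{eq:dM}
 dM(Z)=-X\wedge JZ=-\ip{a}{Z}\,\xi-u\wedge JZ,
 \qquad M=0\quad\text{on }\sigma.
\end{equation}
It satisfies
\begin{equation}\label{eq:M}
 \Delta M=-2\xi,\qquad |\nabla M|^2=|a|^2+2|u|^2,
\end{equation}
and, along $\gamma$,
\begin{equation}\label{eq:Mbdry}
 dM(t)=X\wedge\tau,\qquad dM(\tau)=-X\wedge t.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu(Z)=-X\wedge JZ$, so that $\mu(e_1)=-X\wedge e_2$ and
$\mu(e_2)=X\wedge e_1$. In a frame that is parallel at a given point,
\begin{align*}
 d\mu(e_1,e_2)&=X\wedge\bigl(\II(e_1,e_1)+\II(e_2,e_2)\bigr)=0,\\
 \diver\mu&=-e_1\wedge e_2+e_2\wedge e_1
   +X\wedge\bigl(\II(e_2,e_1)-\II(e_1,e_2)\bigr)=-2\xi.
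\end{align*}
As $S$ is a disk, $\mu$ has a primitive. If $Z$ is a unit tangent to
$\sigma$, then $JZ=\pm X$ and $\mu(Z)=0$. The primitive is therefore
constant on the connected arc $\sigma$, and we normalize it to vanish
there. The second expression in \eqref{eq:dM} uses
$a\wedge JZ=\ip{a}{Z}\xi$. Its two terms are orthogonal, which gives the
formula for $|\nabla M|^2$. Finally, \eqref{eq:Mbdry} follows from
$J\tau=t$ and $Jt=-\tau$.
\end{proof}

Up to sign, $M(p)$ is the torque across any arc joining $p$ to $\sigma$.
If the face lies in a plane through the origin, then $M=W\xi$. We measure
the failure of this equality by the \emph{defect}
\begin{equation}\label{eq:defect}
 \Def(S)=\int_S\bigl(W-\ip{M}{\xi}+|u|^2\bigr)\,dA.
\end{equation}
Reversing the orientation changes the signs of both $M$ and $\xi$, and
leaves $\Def(S)$ unchanged.

\begin{proposition}\label{prop:identity}
Every junction surface satisfies $\sum_jw_j\Def(S_j)=0$.
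\end{proposition}
\begin{proof}
\proofstep{1}{Write the defect as a boundary integral.}
By \eqref{eq:W} and \eqref{eq:M},
\[
 \diver\bigl(\ip{M}{\nabla M}-W\nabla W\bigr)
 =|a|^2+2|u|^2-2\ip{M}{\xi}-|a|^2+2W.
\]
The right side is twice the integrand in \eqref{eq:defect}. Both $M$ and
$W$ vanish on $\sigma$, so the divergence theorem and \eqref{eq:Mbdry}
give
\begin{equation}\label{eq:defect-bdry}
 2\Def(S)=\int_\gamma\bigl(W\ip{X}{\tau}-\ip{M}{X\wedge t}\bigr)\,ds.
\end{equation}

\proofstep{2}{Sum along a junction.}
Fix a junction and a unit tangent $t_0$ along it. For each incident edge
write $t_j=\varepsilon_jt_0$ with $\varepsilon_j=\pm1$. By
\eqref{eq:Mbdry} and the balance condition, the derivative of
$\sum w_j\varepsilon_jM_j$ in the direction $t_0$ is
\[
 X\wedge\sum w_j\tau_j=0.
\]
At the endpoint in Definition~\ref{def:junction}(ii), every $M_j$
vanishes. Hence $\sum w_j\varepsilon_jM_j=0$ on the whole junction. The
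weighted sum of the integrands in \eqref{eq:defect-bdry} is
\[
 W\Bigl\langle X,\sum w_j\tau_j\Bigr\rangle
 -\Bigl\langle\sum w_j\varepsilon_jM_j,\,X\wedge t_0\Bigr\rangle=0.
 \qedhere
\]
\end{proof}

Only arclength along the junction enters this calculation. The conformal
parameters of the faces play no role.

\section{An inequality on one face}\label{sec:face}
The integrand in \eqref{eq:defect} is nonnegative wherever $|M|\leq W$.
To handle the rest of the face, put
\[
 F=|M|-W,\qquad \Omega=\{F>0\}.
\]
On $\Omega$ we have $M\neq0$, and we define
\[
 \omega=\frac{M}{|M|},\qquad m=1-\ip{\omega}{\xi}\in[0,2].
\]
Then
\begin{equation}\label{eq:split}
 W-\ip{M}{\xi}=|M|\,m-F\qquad\text{on }\Omega.
\end{equation}
The negative term $-F$ can be controlled because $\nabla F$ is
quadratic in the quantities $\omega-\xi$ and $u$, which measure the
deviation from a plane through the origin.

\begin{lemma}\label{lem:pointwise}
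At every point of $\Omega$,
\begin{equation}\label{eq:pointwise}
 2|M|\,m+2|u|^2+\ip{a}{\nabla F}\geq|\nabla F|.
\end{equation}
If equality holds at a point, then $u=0$ there.
\end{lemma}
\begin{proof}
\proofstep{1}{Compute the gradient.}
Write $U=|u|^2$, so that $|a|^2\leq1-U$. By \eqref{eq:W} and
\eqref{eq:dM},
\[
 \nabla F=m\,a+b,\qquad\text{where }\ \ip{b}{Z}=-\ip{\omega}{u\wedge JZ}.
\]
The bivectors $\xi$, $u\wedge e_1$ and $u\wedge e_2$ are mutually
orthogonal, with norms $1$, $|u|$ and $|u|$. Since $|\omega|=1$, Bessel's
inequality gives
\begin{equation}\label{eq:b}
 |b|^2\leq U\bigl(1-\ip{\omega}{\xi}^2\bigr)=Um(2-m).
\end{equation}
Using $2|M|=2F+1-|a|^2-U$, we write the left side of
\eqref{eq:pointwise} as
\[
 2Fm+G,\qquad G=m(1-U)+2U+\ip{a}{b}.
\]

\proofstep{2}{Compare $G$ with the gradient.}
By \eqref{eq:b},
\[
 |\ip{a}{b}|\leq\sqrt{m(1-U)\cdot2U}\leq\tfrac12\bigl(m(1-U)+2U\bigr),
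\]
so $G\geq0$. Put $y=\ip{a}{b}+(2-m)U$. Then $G=m+y$, while
\begin{align*}
 |\nabla F|^2&=m^2|a|^2+2m\ip{a}{b}+|b|^2\\
 &\leq m^2(1-U)+2m\ip{a}{b}+Um(2-m)=m^2+2my-2mU.
\end{align*}
Consequently
\[
 G^2-|\nabla F|^2\geq y^2+2mU\geq0.
\]
Thus $G\geq|\nabla F|$, and \eqref{eq:pointwise} follows.

If equality holds, then $Fm=0$, so $m=0$. By \eqref{eq:b} we get $b=0$
and $\nabla F=0$. Then $2U=G=0$.
\end{proof}

The absence of necks is used only through the following trace
inequality.

\begin{lemma}\label{lem:trace}
Suppose that the face has no neck. If $f\geq0$ is a Lipschitz function
on $S$ that vanishes on $\sigma$, then
\[
 \int_\gamma f\,\ip{X}{\tau}\,ds\leq\int_S|\nabla f|\,dA.
\]
\end{lemma}
\begin{proof}
Let $g$ be a primitive of $\ip{X}{\tau}_+\,ds$ along the positively
oriented arc $\gamma$. Condition \eqref{eq:neck} says that $g$ is
$1$-Lipschitz with respect to $d_S$. Extend it to $S$ by
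\[
 g(p)=\min_{p'\in\gamma}\bigl(g(p')+d_S(p,p')\bigr).
\]
The extension is $1$-Lipschitz, so $|\nabla g|\leq1$ almost everywhere.
Stokes' theorem gives
\[
 \int_\gamma f\ip{X}{\tau}\,ds\leq\int_{\partial S}f\,dg
 =\int_Sdf\wedge dg\leq\int_S|\nabla f|\,dA.
\]
For smooth $f$, the middle equality is Stokes' theorem for the Lipschitz
form $g\,df$, followed by integration by parts on $\partial S$. It
extends to Lipschitz $f$ by approximation uniformly and in $W^{1,1}$.
\end{proof}

\begin{proposition}\label{prop:face}
If a face has no neck, then $\Def(S)\geq0$. Equality holds if and only
if the face lies in a two-plane through the origin.
\end{proposition}
\begin{proof}
The function $f=F_+$ is Lipschitz and vanishes on $\sigma$. Its gradient
is $\nabla F$ on $\Omega$, and is zero almost everywhere on
$S\setminus\Omega$. Apply the divergence theorem to $fa$ and use
\eqref{eq:W} and Lemma~\ref{lem:trace}. This gives
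\[
 \int_\Omega\bigl(2F+\ip{a}{\nabla F}\bigr)\,dA
 =\int_\gamma f\ip{X}{\tau}\,ds\leq\int_\Omega|\nabla F|\,dA.
\]
On $S\setminus\Omega$ we have $W-\ip{M}{\xi}\geq W-|M|\geq0$. Together
with \eqref{eq:split}, we obtain
\begin{align*}
 2\Def(S)&\geq2\int_{S\setminus\Omega}|u|^2\,dA
   +\int_\Omega\bigl(2|M|\,m+2|u|^2-2F\bigr)\,dA\\
 &\geq2\int_{S\setminus\Omega}|u|^2\,dA
   +\int_\Omega\bigl(2|M|\,m+2|u|^2+\ip{a}{\nabla F}-|\nabla F|\bigr)\,dA.
\end{align*}
By Lemma~\ref{lem:pointwise}, both integrands are nonnegative and vanish
only where $u=0$. Hence $\Def(S)\geq0$, and equality forces $u\equiv0$.
The face is then planar by Lemma~\ref{lem:planar}. Conversely, on a face
contained in a plane through the origin we have $u=0$ and $M=W\xi$, so
$\Def(S)=0$.
\end{proof}

\section{Proof of junction rigidity}\label{sec:proofs}
\subsection{Curves without necks}
Since $\tau\perp t$, we have
\[
 \ip{X}{\tau}_+\leq\rho:=|X\wedge t|.
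\]
Intrinsic distance is at least Euclidean distance. A face therefore has
no neck if
\begin{equation}\label{eq:chord}
 \int_{\gamma'}\rho\,ds\leq|X(p)-X(p')|
\end{equation}
for each subarc $\gamma'$ with endpoints $p,p'$. In turn,
\eqref{eq:chord} follows by integration whenever
\begin{equation}\label{eq:direction}
 \ip{e}{t}\geq\rho\quad\text{along }\gamma
\end{equation}
for some fixed unit vector $e$.

\begin{lemma}\label{lem:curvature}
Let $\gamma$ be a piecewise $C^2$ arc in $\overline{\B^n}$ with $\rho=0$
at both endpoints. If its total curvature $\Theta$, including the angles
at corners, is at most $\pi$, then \eqref{eq:direction} holds for some
unit vector $e$.
\end{lemma}
\begin{proof}
At each corner, hold $X$ fixed and let $t$ move along a shortest arc of
$\Sph^{n-1}$ between its two limiting values. This produces a piecewise
$C^1$ path $(X,t)$ with $|t|=1$ and $X'$ parallel to $t$. Let
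$\vartheta\in[0,\Theta]$ be the length traced by $t$ from the start of
the path, so that $\vartheta'=|t'|$.

Differentiating $\rho^2=|X|^2-\ip{X}{t}^2$ gives
$\rho\rho'=-\ip{X}{t}\ip{X}{t'}$. As $t'\perp t$, we have
$|\ip{X}{t'}|\leq\rho\,|t'|$. Therefore, almost everywhere,
\begin{equation}\label{eq:rho}
 |\rho'|\leq|\ip{X}{t}|\,|t'|\leq\sqrt{1-\rho^2}\;\vartheta'.
\end{equation}
So $\arcsin\rho$ changes no faster than $\vartheta$ while $\rho<1$.
Integrating from either endpoint, we find
\[
 \rho\leq\sin\beta,\qquad
 \beta=\min\{\vartheta,\Theta-\vartheta\}\leq\frac\pi2.
\]
Let $e$ be the value of $t$ at a point where $\vartheta=\Theta/2$. The
angle between $t$ and $e$ is at most
\[
 \Bigl|\vartheta-\frac\Theta2\Bigr|=\frac\Theta2-\beta\leq\frac\pi2-\beta.
\]
Hence $\ip{e}{t}\geq\sin\beta\geq\rho$.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
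If no face has a neck, Proposition~\ref{prop:face} makes every defect
nonnegative. Their weighted sum is zero by
Proposition~\ref{prop:identity}. Each defect therefore vanishes, and each
face lies in a plane through the origin. The second statement follows
from Lemma~\ref{lem:curvature} and the remarks before it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:neck}]
In Theorem~\ref{thm:neck}, the absence of necks is the hypothesis. In
Theorem~\ref{thm:main} it follows from \eqref{eq:radial} and
Lemma~\ref{lem:curvature}. In both cases Theorem~\ref{thm:general} makes
the faces planar, and Lemma~\ref{lem:planar} identifies the surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
Conditions (i) and (ii) are \eqref{eq:chord} and \eqref{eq:direction}.
For (iii), use arclength along $\Gamma$ and put $z=\ip{X}{t}=-W'$. On the
open junction,
\[
 z'=1+\ip{X}{t'}\geq1-\rho>0.
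\]
By \eqref{eq:radial}, $z$ increases from $-1$ to $1$, so $W$ first
increases and then decreases. From \eqref{eq:rho} we get
$|\rho'|\leq|W'|$. Both $\rho$ and $W$ vanish at the endpoints, and hence
$\rho\leq W$ throughout. It follows that
\[
 z'\geq1-W=\frac{1+|X|^2}{2}\geq\frac{1+z^2}{2}.
\]
The length of $\Gamma$ is thus at most $\int_{-1}^12\,dz/(1+z^2)=\pi$.
So is its total curvature, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
Each $\gamma_j$ consists of two junction arcs and a corner at which the
tangent turns through $\pi-\theta_T$. By hypothesis its total curvature
is at most $\pi$, and by \eqref{eq:radial} it is radial at both ends.
Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:planar}.
\end{proof}

\section{Smooth surfaces in rotationally symmetric balls}\label{sec:smooth}
Write points of $B$ as $(r,\theta)$ with $\theta\in\Sph^{n-1}\subset\R^n$.
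The components of the $\Lambda^2\R^n$-valued one-form
\[
 \beta=\phi^2\,\theta\wedge d\theta
\]
are dual to the rotational Killing fields. The torque across a curve
with unit conormal $\nu$ is $\int\beta(\nu)\,ds$. The restriction of
$\beta$ to a minimal surface $\Sigma$ is co-closed, because Killing
fields have zero tangential divergence. On a free boundary we have
$\nu=\partial_r$ and $\beta(\nu)=0$. Since every closed curve or
boundary-to-boundary arc in a disk bounds, together with part of the
boundary, the divergence theorem shows that disks are torque-free.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\proofstep{1}{Construct the potential.}
Passing to the orientation cover if necessary, we may assume that
$\Sigma$ is oriented. The form $*\beta$ is closed and vanishes on vectors
tangent to $\partial\Sigma$. Because $\Sigma$ is torque-free, $*\beta$
has a primitive $M$ that vanishes on all of $\partial\Sigma$.

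Away from the finitely many points lying over the center, put
$k=|\partial_r^\perp|$. Choose a tangent frame
\[
 e_1=\sqrt{1-k^2}\,\partial_r+kf_1,\qquad e_2=f_2,
\]
with $f_1,f_2$ orthonormal and tangent to the sphere $\{r=\mathrm{const}\}$.
The vectors $\theta$ and $\hat f_i=\phi\,d\theta(f_i)$ are orthonormal in
$\R^n$, and
\begin{gather*}
 \beta(e_1)=\phi k\,\theta\wedge\hat f_1,\qquad
 \beta(e_2)=\phi\,\theta\wedge\hat f_2,\\
 d\beta(e_1,e_2)=2\phi'\sqrt{1-k^2}\;\theta\wedge\hat f_2
   +2k\,\hat f_1\wedge\hat f_2.
\end{gather*}
As $\Delta M=\pm d\beta(e_1,e_2)$, it follows that
\begin{equation}\label{eq:warp-M}
 |\nabla M|^2=\phi^2(1+k^2),\qquad
 |\Delta M|^2=4\bigl(\phi'^2+(1-\phi'^2)k^2\bigr).
\end{equation}
The ambient gradient of $W$ is $-\phi\,\partial_r$, and its ambient
Hessian is $-\phi'$ times the metric. On $\Sigma$ we therefore have
\begin{equation}\label{eq:warp-W}
 |\nabla W|^2=\phi^2(1-k^2),\qquad \Delta W=-2\phi'.
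\end{equation}
By the maximum principle $W>0$ in the interior of $\Sigma$. It vanishes
exactly to first order on the boundary.

\proofstep{2}{Apply Hardy's inequality.}
The function $|M|^2/W$ is Lipschitz and vanishes on $\partial\Sigma$, and
\[
 |\nabla M|^2-\Bigl\langle\nabla\frac{|M|^2}{W},\nabla W\Bigr\rangle
 =\Bigl|\nabla M-\frac{M}{W}\nabla W\Bigr|^2\geq0.
\]
Integration gives the ground state inequality
$\int2\phi'|M|^2/W\leq\int|\nabla M|^2$. Hence
\[
 \int_\Sigma|\nabla M|^2=-\int_\Sigma\ip{M}{\Delta M}
 \leq\Bigl(\int_\Sigma|\nabla M|^2\Bigr)^{1/2}
     \Bigl(\int_\Sigma\frac{W}{2\phi'}|\Delta M|^2\Bigr)^{1/2}.
\]
Since $\int2\phi'W=\int|\nabla W|^2$, formula \eqref{eq:warp-M} yields
\[
 \int_\Sigma|\nabla M|^2\leq\int_\Sigma|\nabla W|^2
   +2\int_\Sigma\frac{(1-\phi'^2)W}{\phi'}\,k^2.
\]
On the other hand, $|\nabla M|^2-|\nabla W|^2=2\phi^2k^2$ by
\eqref{eq:warp-M} and \eqref{eq:warp-W}. Thus
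\[
 \int_\Sigma\Bigl(\phi^2-\frac{(1-\phi'^2)W}{\phi'}\Bigr)k^2\,dA\leq0,
\]
and \eqref{eq:warp} forces $k\equiv0$.

\proofstep{3}{Identify the surface.}
The field $\partial_r$ is now tangent to $\Sigma$, so $\Sigma$ is locally
a cone over a curve in $\Sph^{n-1}$. Minimality makes the curve a great
circle. By connectedness, $\Sigma$ is immersed in one equatorial disk,
with boundary and interior mapped to boundary and interior. Such an
immersion of a compact surface is a covering, and hence a
diffeomorphism.
\end{proof}

\section{The remaining rigidity question}\label{sec:question}
A nonflat disk-type $Y$-surface would have a face of negative defect, by
Propositions~\ref{prop:identity} and~\ref{prop:face}, or else a nonplanar
face of defect zero. That face would have a neck, and $|M|>W$ would hold
on part of it. The junction would have total curvature greater than
$\pi$. Two examples show where the method stops.

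\begin{remark}
The constant $\pi$ cannot be increased in Lemma~\ref{lem:curvature}. A
thin teardrop with its cusp on the sphere, leaving and returning
radially, has total curvature as close to $\pi$ as we like. Its chord is
zero, so it violates \eqref{eq:chord}. We do not claim that such a curve
is the junction of a minimal surface.
\end{remark}

\begin{remark}
Proposition~\ref{prop:identity} alone does not imply flatness. Let
$\sinh v_0=1/\sqrt3$, and let $v_1>v_0$ solve $\coth v_1=v_1-v_0$. Rotate
the curve $(\cosh v,\,v-v_0)$, $v_0\leq v\leq v_1$, about the vertical
axis. Add the mirror image of this annulus in the horizontal plane, and
the flat disk that spans their common circle. After scaling, the result
is a contractible nonflat free boundary surface in $\B^3$ with one
circular $120^\circ$ junction. Torque potentials exist on all three
faces, provided the one on the disk is normalized so that they sum to
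zero on the junction, and the defects again sum to zero. Here the flat
disk does not reach the sphere, so Lemma~\ref{lem:trace} is unavailable.
A face with a very narrow neck is close to this situation.
\end{remark}

The question of \cite{matinpourY} is therefore equivalent to the
following one.

\begin{question}
Can a face of a disk-type $Y$-surface in $\overline{\B^n}$ have a neck,
that is, a junction subarc on which \eqref{eq:intro-neck} fails?
\end{question}

\end{document}
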